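# Harder–Narasimhan filtrations of line bundles on surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the Harder–Narasimhan and Jordan–Hölder filtrations of a line bundle $L$ for every divisorial Bridgeland stability condition on every smooth complex projective surface. When $L$ lies in the heart, all nonzero terms are line bundles $L(-C)$, where $C$ solves an explicit quadratic maximization problem. A dual statement holds for $L[1]$. This answers the maximality question of Mizuno and Yoshida. We classify the surfaces on which integral curves detect instability, and give the filtration on them in closed form. In the large scaling limit the divisors $C$ converge to negative parts of Zariski decompositions, and the largest slope converges to the Datar–Mete–Song slope of the deformed Hermitian–Yang–Mills equation. The method also applies to ideal sheaves and one-dimensional sheaves, with sharp constants.

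## 1. Introduction

Let $X$ be a smooth connected complex projective surface, and let $D,H\in N^1(X)_{\mathbb R}$ with $H$ ample. Put $\mu_H=c_1\cdot H/\operatorname{rk}$. Let $\mathcal T$ consist of the sheaves whose nonzero torsion-free quotients have $\mu_H>D\cdot H$. Let $\mathcal F$ consist of the torsion-free sheaves whose nonzero subsheaves have $\mu_H\le D\cdot H$. The *divisorial stability condition* $\sigma=\sigma_{D,H}$ of [Br, AB] (see [MS, §6]) has heart, central charge and slope
$$\mathcal A=\langle\mathcal F[1],\mathcal T\rangle,\qquad Z(E)=-\int_Xe^{-D-iH}\operatorname{ch}(E),\qquad \beta=-\frac{\Re Z}{\Im Z}.$$
A nonzero proper subobject $F\subset E$ in $\mathcal A$ *weakly* (resp. *strictly*) *destabilizes* $E$ if $\beta(F)\ge\beta(E)$ (resp. $>$). We abbreviate Harder–Narasimhan to HN, and write $\beta^+(E)$ for the largest HN slope.

For a line bundle $L$ put
$$\alpha=c_1(L)-D.$$
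Then $L\in\mathcal A$ if $\alpha\cdot H>0$, and $L[1]\in\mathcal A$ otherwise. If $\alpha\cdot H=0$, then $L[1]$ is always stable (see §2).

A *curve* is reduced and irreducible, and it is *negative* if its self-intersection is negative. Divisors have integer coefficients unless stated otherwise.

### Previous results

Arcara and Miles [AM] conjectured that only the objects $L(-C)\subset L$ and $L(C)|_C\subset L[1]$ with $C^2<0$ are needed to destabilize $L$ and $L[1]$. The following is known.

* Arcara and Miles proved this for surfaces without negative curves, and for surfaces of Picard rank 2 with exactly one negative curve.
* Mizuno and Yoshida [MY] proved that, on the del Pezzo surface of Picard rank 3, the three $(-1)$-curves detect failure of stability and of semistability. They gave a resolved cubic surface on which integral curves do not suffice. They also proved that a rank one torsion-free sheaf on a curve $\Gamma$ with $\Gamma^2\le0$ is always stable.
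* The strongest general result is due to Mäkelä [Mä, Theorem 1.1]. On any surface, failure of stability or semistability is detected by some effective divisor $C$ with $C^2<0$.

These results compare the slope of $L(-C)$ only with that of $L$. They do not identify the maximal destabilizing subobject, or even its rank. Mizuno and Yoshida ask whether $C$ can be chosen so that $L(-C)$, or $L(C)|_C$, has the *largest* slope among all nonzero proper subobjects. They show that this fails if $C$ must be a $(-1)$-curve. For general $C$ they leave the question open, even on their surface. Neither [MY] nor [Mä] determines when integral curves suffice.

### New results

For $\lambda\in\mathbb R$ define the additive function
$$\theta_\lambda=-2(\Re Z+\lambda\,\Im Z).$$
On a nonzero object of $\mathcal A$ it has the sign of $\beta-\lambda$. Call $F\subset E$ *$\lambda$-optimal* if it maximizes $\theta_\lambda$ among all subobjects of $E$, including $0$ and $E$. Call it *extremal* if it is $\lambda$-optimal for some $\lambda$.

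For the objects in the theorems below, the extremal subobjects include (Lemma 2.1):

* all terms of the HN filtration;
* all terms of any Jordan–Hölder refinement of it;
* all nonzero subobjects of largest slope.

Call a divisor $C>0$ *totally negative* if $A^2<0$ for every divisor $A$ with $0<A\le C$.

**Theorem A.** Let $X$, $\sigma_{D,H}$ and $L$ be arbitrary.

1. Suppose $\alpha\cdot H>0$. Every nonzero extremal subobject of $L$ is $L(-C)$, with $C$ zero or totally negative. In particular, the HN filtration of $L$, and every Jordan–Hölder refinement of it, has the form
$$0\subset L(-C_1)\subset\dots\subset L(-C_n)=L,\qquad C_1>\dots>C_n=0.$$
2. In the same situation, call $C\ge0$ *admissible* if $(\alpha-C)\cdot H>0$. Then
$$\beta^+(L)=\max_{C\text{ admissible}}\frac{(\alpha-C)^2-H^2}{2(\alpha-C)\cdot H}.$$
For $\lambda\le\beta^+(L)$, the nonzero $\lambda$-optimal subobjects are exactly the $L(-C)$ for which $C$ maximizes $(\alpha-\lambda H-C)^2$ among admissible divisors. There is a smallest such $C$, and it gives the HN term containing all factors of slope $\ge\lambda$.
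3. Suppose $\alpha\cdot H<0$. Every proper extremal subobject of $L[1]$ is $L(C)|_C$ for some $C\ge0$, with quotient $L(C)[1]$. Moreover, $L(C)|_C$ is a $\lambda$-optimal subobject of $L[1]$ if and only if $L^{-1}(-C)$ is a $(-\lambda)$-optimal subobject of $L^{-1}$ for $\sigma_{-D,H}$.

This answers the maximality question on every surface.

**Corollary.** Suppose $L\in\mathcal A$ (resp. $L[1]\in\mathcal A$) is not stable. Then the largest slope of a nonzero proper subobject is attained. *Every* nonzero proper subobject attaining it is $L(-C)$ (resp. $L(C)|_C$) with $C$ totally negative.

The next theorem settles when integral curves suffice. Recall that $C>0$ is *1-connected* if $A_1\cdot A_2>0$ whenever $C=A_1+A_2$ with $A_1,A_2>0$. Consider the condition
$$(\ast)\qquad(\Gamma_1+\Gamma_2)^2\ge0\ \text{ for any two distinct negative curves }\Gamma_1,\Gamma_2\subset X\text{ that meet.}$$

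**Theorem B.**

1. Let $\alpha\cdot H>0$ and $M=\alpha-\beta(L)H$. Then $L$ is stable (resp. semistable) if and only if $2M\cdot C>C^2$ (resp. $\ge$) for every 1-connected totally negative $C$.
2. Suppose $(\ast)$ holds. If $L\in\mathcal A$ is not stable (resp. not semistable), then $L(-\Gamma)$ weakly (resp. strictly) destabilizes it for some negative curve $\Gamma$.
3. Suppose $(\ast)$ fails. For every $L$ there is a divisorial stability condition for which $L\in\mathcal A$ is not semistable, while no $L(-\Gamma)$ with $\Gamma$ a curve weakly destabilizes it.
4. Suppose $(\ast)$ holds, $\alpha\cdot H>0$ and $\lambda\le\beta^+(L)$. The nonzero $\lambda$-optimal subobjects of $L$ are exactly the $L(-\sum c_\Gamma\Gamma)$, where $\Gamma$ runs over the negative curves and $c_\Gamma$ is an integer nearest to
$$n_\Gamma(\lambda)=\max\left\{0,\ \frac{(\alpha-\lambda H)\cdot\Gamma}{\Gamma^2}\right\}.$$

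Parts 2 and 3 also hold for $L[1]$ and the subobjects $L(\Gamma)|_\Gamma$.

Every del Pezzo surface satisfies $(\ast)$, so the main theorem of [MY] is a special case of part 2. Part 4 gives the whole filtration on all del Pezzo surfaces.

Next we consider $L^k$ and $\sigma_{kD,kH}$ as $k\to\infty$, with $\alpha\cdot H>0$. Completing work of Stoppa [St] and Fan [Fa], Mäkelä showed that $L^k$ is stable for all large $k$ exactly when $\alpha-\beta(L)H$ is nef [Mä, §1]. We describe the unstable case.

Datar, Mete and Song [DMS, §1.3] introduced the slope
$$\xi=\sup_R\frac{(\alpha-R)^2-H^2}{2(\alpha-R)\cdot H},$$
where $R$ runs over effective $\mathbb R$-divisors with $(\alpha-R)\cdot H>0$. They proved that for each Kähler form $\omega\in H$ there is a unique closed current $T\in\alpha$ with $T\ge\xi\omega$ and
$$\Re\langle(T+i\omega)^2\rangle=\xi\,\Im\langle(T+i\omega)^2\rangle.$$
This is a weak form of the deformed Hermitian–Yang–Mills equation. Write $\alpha-\lambda H=P_\lambda+N_\lambda$ for the Zariski decomposition, when it exists.

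**Theorem C.** Let $\alpha\cdot H>0$. For $\sigma_{kD,kH}$, let $L^k(-C_k)$ be the first HN term of $L^k$, let $\beta_k^+$ be its slope, and let $\Theta_k(\lambda)=\max_{F\subset L^k}\theta_\lambda(F)$. There is a constant $c$, independent of $k\ge1$ and $\lambda\in\mathbb R$, such that:

1. $0\le\max\{0,\operatorname{vol}(\alpha-\lambda H)-(1+\lambda^2)H^2\}-k^{-2}\Theta_k(\lambda)\le c/k^2$.
2. $0\le\xi-\beta_k^+\le c/k^2$.
3. $C_k=kN_\xi+O(1)$. For fixed $\lambda<\xi$ and large $k$, every $\lambda$-optimal subobject is $L^k(-C)$ with $C=kN_\lambda+O(1)$.

Here $O(1)$ denotes $\mathbb R$-divisors with bounded coefficients, supported on a finite set of curves independent of $k$. The function $\Theta_k$ is a support function of the HN polygon, so part 1 determines the limiting polygon.

Finally, we go beyond line bundles. The hypotheses below are uniform in $D$. Bounds on the rank of destabilizing subobjects such as those in [BH+] involve a twisted discriminant that depends on $D$.

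**Theorem D.**

1. Let $E=L\otimes I_W\in\mathcal A$, where $W$ is a finite subscheme of length $\ell<4H^2$. Every nonzero extremal subobject of $E$ is a subsheaf $E\cap L(-C)$ with $C\ge0$.
2. Let $S$ be a pure one-dimensional sheaf with support cycle $[S]$. Suppose $A^2<4H^2$ for every divisor $0\le A\le[S]$. Then every extremal subobject of $S$ is a subsheaf. Hence the $\sigma$-stability and the HN filtration of $S$ agree with those of $S$ as a sheaf for the slope $\beta$.

In neither part can $<$ be replaced by $\le$.

Part 2 extends the result of [MY] on torsion sheaves from $\Gamma^2\le0$ to $\Gamma^2<4H^2$. It also allows any rank on the curve, and reducible or nonreduced support.

**Method.** The numerical input, Lemma 3.1, is a version of Mäkelä's Lorentzian partial-sum estimate, and we give a short proof of it. Mäkelä applies his estimate at the single slope $\lambda=\beta(L)$, to a destabilizing subobject of minimal rank. We apply it at every $\lambda$, to a maximizer of $\theta_\lambda$, and we keep the value of $\theta_\lambda$ in the inequality.

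## 2. Preliminaries

### The Hodge index theorem

Let $\mathcal C=\{x\in N^1(X)_{\mathbb R}:x^2>0,\ x\cdot H>0\}$. This cone does not depend on $H$, and its classes are big. We use three consequences of the Hodge index theorem.

* **(H1)** $(x\cdot H)^2\ge x^2H^2$ for all $x$.
* **(H2)** If $x\in\mathcal C$ and $0\ne y\in\overline{\mathcal C}$, then $x\cdot y>0$ and $x\cdot y\ge\sqrt{x^2y^2}$.
* **(H3)** The function $x\mapsto x^2/(x\cdot H)$ is superadditive on $\{x\cdot H>0\}$.

For (H3), put $a=x\cdot H$ and $b=y\cdot H$. Since $bx-ay\in H^\perp$,
$$\frac{x^2}{a}+\frac{y^2}{b}-\frac{(x+y)^2}{a+b}=\frac{(bx-ay)^2}{ab(a+b)}\le0.$$

### The function $\theta_\lambda$

Put
$$B=D+\lambda H,\qquad \kappa=\kappa_\lambda=(1+\lambda^2)H^2,\qquad p(G)=c_1(G)-\operatorname{rk}(G)B.$$
Expanding $Z$ gives
$$\theta_\lambda=2\operatorname{ch}_2-2B\cdot c_1+(B^2-\kappa)\operatorname{rk}.$$
So if $G$ is a subsheaf of finite colength $\ell$ in a line bundle, then
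$$\theta_\lambda(G)=p(G)^2-\kappa-2\ell.\tag{2.1}$$

For a real ample class $H$, $\mu_H$-HN filtrations exist, and $\mu_H$-semistable torsion-free sheaves satisfy the Bogomolov inequality $c_1^2\ge2\operatorname{rk}\cdot\operatorname{ch}_2$ [GKP, Corollary 2.27 and Theorem 5.1]. For such a sheaf $G$ of rank $r$ this gives
$$\theta_\lambda(G)\le r\big((p(G)/r)^2-\kappa\big).\tag{2.2}$$

### Subobjects in the heart

A short exact sequence of sheaves in $\mathcal T$ is exact in $\mathcal A$. So is the shift by $[1]$ of a short exact sequence of sheaves in $\mathcal F$. The long exact cohomology sequence gives the following.

* **(S1)** Let $E\in\mathcal T$ and let $F\subset E$ in $\mathcal A$. Then $F$ is a sheaf in $\mathcal T$. The sheaf kernel $K$ of $F\to E$ is $\mathcal H^{-1}(E/F)\in\mathcal F$, and $K[1]$ is a subobject of $E/F$.
* **(S2)** Let $L\in\mathcal F$ be a line bundle and let $G\subsetneq L[1]$ in $\mathcal A$. Then $L[1]/G=K[1]$ with $0\ne K\in\mathcal F$. The map $L\to K$ is nonzero, hence injective, and $G=K/L$ is a sheaf in $\mathcal T$.

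A sheaf in $\mathcal T$ with $\Im Z=0$ is zero-dimensional. It has no nonzero map to a torsion-free sheaf, to a pure one-dimensional sheaf, or to $L[1]$. Hence all HN slopes of the objects in Theorems A and D are finite. It also follows that $L[1]$ has no nonzero proper subobject when $\alpha\cdot H=0$.

For $E\in\mathcal A$, let $E_{>\lambda}\subset E_{\ge\lambda}$ be the HN terms collecting the factors of slope $>\lambda$ and $\ge\lambda$.

**Lemma 2.1.** A subobject $F\subset E$ is $\lambda$-optimal if and only if $E_{>\lambda}\subset F\subset E_{\ge\lambda}$ and $F/E_{>\lambda}$ is zero or has slope $\lambda$. In that case $\theta_\lambda\ge0$ on all quotients of $F$, and $\theta_\lambda\le0$ on all subobjects of $E/F$.

*Proof.* Put $E'=E_{>\lambda}$. Then
$$\theta_\lambda(F)=\theta_\lambda(E')-\theta_\lambda\big(E'/(F\cap E')\big)+\theta_\lambda\big((F+E')/E'\big).$$
Nonzero quotients of $E'$ have $\theta_\lambda>0$. Nonzero subobjects of $E/E'$ have $\theta_\lambda\le0$, with equality exactly for those of slope $\lambda$, and these lie in $E_{\ge\lambda}/E'$. This proves the first claim. The second follows from additivity and maximality. ∎

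## 3. Extremal subobjects

Fix $\lambda$ and write $\theta=\theta_\lambda$.

**Lemma 3.1.** Let $G$ be a torsion-free sheaf of rank $r>0$. Assume one of the following.

* (a) $G\in\mathcal T$, and $\theta\ge0$ on all quotients of $G$ in $\mathcal A$. Put $\varepsilon=1$.
* (b) $G\in\mathcal F$, and $\theta\le0$ on all subobjects of $G[1]$ in $\mathcal A$. Put $\varepsilon=-1$.

Then
$$\theta(G)\ge0,\qquad \varepsilon\,p(G)\in\mathcal C,\qquad p(G)^2\ge r^2\kappa+\theta(G).$$

*Proof.* Let $G_1,\dots,G_n$ be the $\mu_H$-HN factors of $G$, of ranks $r_i$. Number them by increasing slope in case (a), and by decreasing slope in case (b). Put
$$x_i=\varepsilon\,p(G_i)/r_i,\qquad h_i=x_i\cdot H.$$
In both cases $h_1<\dots<h_n$.

In case (a), the quotient sheaf of $G$ with factors $G_1,\dots,G_j$ has its kernel in $\mathcal T$, so it is a quotient in $\mathcal A$. In case (b), the subsheaf $G'$ with these factors has $G/G'\in\mathcal F$, so $G'[1]\subset G[1]$ and $\theta(G')\ge0$. In both cases (2.2) gives
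$$s_j:=\sum_{i\le j}r_i(x_i^2-\kappa)\ \ge\ \sum_{i\le j}\theta(G_i)\ \ge\ 0\qquad(1\le j\le n).$$
In particular $s_n\ge\theta(G)\ge0$ and $x_1^2\ge\kappa$.

By (H1), $|h_1|\ge\sqrt{1+\lambda^2}\,H^2>|\lambda|H^2$. On the other hand,
$$h_1=\varepsilon\big(\mu_H(G_1)-D\cdot H\big)-\varepsilon\lambda H^2\ge-|\lambda|H^2.$$
Hence $h_1>0$, and so all $h_i$ are positive.

Put $x=\sum r_ix_i=\varepsilon p(G)$ and $h=x\cdot H=\sum r_ih_i\ge h_n$. By (H3) and summation by parts,
$$\frac{x^2}{h}\ge\sum_i\frac{r_ix_i^2}{h_i}
=\kappa\sum_i\frac{r_i}{h_i}+\sum_{j<n}s_j\Big(\frac1{h_j}-\frac1{h_{j+1}}\Big)+\frac{s_n}{h_n}.$$
By Cauchy–Schwarz, $\sum r_i/h_i\ge r^2/h$. The middle sum is nonnegative, and $s_n/h_n\ge\theta(G)/h$. Thus $x^2\ge r^2\kappa+\theta(G)>0$, and $x\in\mathcal C$. ∎

**Proof of Theorem D(1).** We allow $W=\emptyset$, in which case the hypothesis holds for every $H$.

Let $0\ne F\subset E$ be $\lambda$-optimal. By (S1) there is an exact sequence of sheaves
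$$0\to K\to F\to I\to0,\qquad 0\ne I\subset E.$$
So $F$ is torsion-free of some rank $r\ge1$, and $K$ is torsion-free of rank $r-1$. Write $I^{\vee\vee}=L(-C)$ with $C\ge0$, and put $E'=E\cap L(-C)\supset I$.

The sheaf $I$ lies in $\mathcal T$, being a quotient of $F$. The rank one sheaf $E'$ has the same $\mu_H$-slope, so $E'\in\mathcal T$. Since $E/E'$ is torsion, $E'$ is a subobject of $E$ in $\mathcal A$. Also, $L(-C)/E'$ embeds in $L/E$, so it has length at most $\ell$. Optimality and (2.1) give
$$\theta(F)\ge\theta(E')\ge p(I)^2-\kappa-2\ell.\tag{3.1}$$

Suppose $r\ge2$. By Lemma 2.1 and (S1), Lemma 3.1(a) applies to $F$ and Lemma 3.1(b) applies to $K$. Thus $p(F)$ and $-p(K)$ lie in $\mathcal C$, and
$$p(F)^2\ge r^2\kappa+\theta(F)\ge r^2\kappa,\qquad p(K)^2\ge(r-1)^2\kappa.$$
Since $p(I)=p(F)-p(K)$, (H2) yields
$$p(I)^2\ge\theta(F)+(2r-1)^2\kappa.$$
Together with (3.1), this gives $\ell\ge2r(r-1)\kappa\ge4H^2$, a contradiction.

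Hence $r=1$, $K=0$ and $F=I$. By (2.1), $\theta(E')=\theta(F)+2\operatorname{length}(E'/F)$. Optimality forces $F=E'$. ∎

**Proof of Theorem D(2).** Let $F\subset S$ be $\lambda$-optimal, and let $K$ and $I$ be the sheaf kernel and image of $F\to S$. Suppose $K\ne0$, and let $r\ge1$ be its rank.

The torsion subsheaf $T\subset F$ meets $K$ trivially. So, with $\bar F=F/T$, there is an exact sequence
$$0\to K\to\bar F\to I/T\to0.$$
The support cycle $A$ of $I/T$ satisfies $0\le A\le[S]$, and its class is $p(\bar F)-p(K)$.

Since $\bar F$ is a quotient of $F$ in $\mathcal A$, Lemma 3.1(a) applies to $\bar F$. Lemma 3.1(b) applies to $K$. Both sheaves have rank $r$, so (H2) gives $A^2\ge4r^2\kappa\ge4H^2$, a contradiction. Thus $F$ is a subsheaf.

The last assertion follows from Lemma 2.1, because every subsheaf of a torsion sheaf is also a subobject in $\mathcal A$. ∎

For the rest of the paper put $M_\lambda=\alpha-\lambda H$. If $\alpha\cdot H>0$, then $L(-C)\to L$ is a subobject exactly when $C$ is admissible. By (2.1),
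$$\theta_\lambda(L(-C))=(M_\lambda-C)^2-\kappa_\lambda.\tag{3.2}$$

**Lemma 3.2.** Let $R$ be a real class and put $z=M_\lambda-R$. If $z^2\ge\kappa_\lambda$, then $(\alpha-R)\cdot H>0$ if and only if $z\in\mathcal C$.

*Proof.* We have $(\alpha-R)\cdot H=z\cdot H+\lambda H^2$, and $|z\cdot H|>|\lambda|H^2$ by (H1). ∎

**Proof of Theorem A.**

(1) By Theorem D(1) with $W=\emptyset$, a nonzero $\lambda$-optimal subobject is some $L(-C)$. It has $\theta\ge0$, so $z=M_\lambda-C\in\mathcal C$ by (3.2) and Lemma 3.2.

Let $0<A\le C$. Then $C-A$ is admissible, so optimality gives $(z+A)^2\le z^2$. That is, $2z\cdot A+A^2\le0$. If $A^2\ge0$, then $0\ne A\in\overline{\mathcal C}$, and (H2) gives $z\cdot A>0$, a contradiction. So $C$ is zero or totally negative. The statement on filtrations follows from Lemma 2.1.

(2) The displayed fraction is $\beta(L(-C))$, and the first HN term is of this form by (1). This gives the formula for $\beta^+(L)$.

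If $\lambda\le\beta^+(L)$, then $L_{\ge\lambda}$ is nonzero, and by Lemma 2.1 it is the largest $\lambda$-optimal subobject. The remaining claims follow from (1) and (3.2).

(3) Let $G\subsetneq L[1]$ be $\lambda$-optimal, and write $G=K/L$ as in (S2). Let $I\subset K$ be the saturation of $L$. Then $I^{\vee\vee}=L(C)$ with $C\ge0$.

Since $I\in\mathcal F$, also $L(C)\in\mathcal F$. Hence
$$0\to L(C)|_C\to L[1]\to L(C)[1]\to0$$
is exact in $\mathcal A$. Comparing $\theta(G)=\theta(K)-\theta(L)$ with $\theta(L(C)|_C)$ gives
$$\theta(K)\ge\theta(L(C))=p(I)^2-\kappa.\tag{3.3}$$

The sheaf $F=K/I$ is $G$ modulo its torsion, so it is a quotient of $G$ in $\mathcal A$. Suppose $F\ne0$. Then Lemma 3.1(a) applies to $F$ and Lemma 3.1(b) applies to $K$. So $-p(I)=-p(K)+p(F)$ is a sum of two classes in $\mathcal C$, and
$$p(I)^2>p(K)^2\ge\kappa+\theta(K).$$
This contradicts (3.3). Hence $K=I$, and then (2.1) and (3.3) force $K=L(C)$.

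It remains to compare the two optimization problems. Write $\theta'$ for the function attached to $\sigma_{-D,H}$ and $-\lambda$. Then
$$\theta(L(C)|_C)-\theta(L[1])=(\alpha+C-\lambda H)^2-\kappa=\theta'(L^{-1}(-C)).\tag{3.4}$$
Optimal subobjects exist, and they have the forms just described. So both problems amount to maximizing (3.4), with the additional competing value $0$. That value comes from the subobject $L[1]$ on the left, and from the subobject $0$ on the right.

On the left, $C$ is subject to $(\alpha+C)\cdot H\le0$. On the right, it is subject to $(\alpha+C)\cdot H<0$. When $(\alpha+C)\cdot H=0$, (H1) shows that (3.4) is at most $-H^2<0$. These divisors therefore play no role, and the two problems have the same solutions. ∎

**Proof of the Corollary.** If the object is not semistable, its first HN term is a nonzero proper subobject of slope $\beta^+$. If it is strictly semistable, such a subobject exists by definition. Every subobject of slope $\beta^+$ is $\beta^+$-optimal, so Theorem A applies. ∎

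**Remark 3.3.** Let $\alpha\cdot H<0$, and take $\lambda=\beta(L[1])$ in (3.4). Then $-\lambda$ is the slope of $L^{-1}$ for $\sigma_{-D,H}$. So $L(C)|_C$ weakly (resp. strictly) destabilizes $L[1]$ if and only if $L^{-1}(-C)$ weakly (resp. strictly) destabilizes $L^{-1}$. By the Corollary, $L[1]$ is (semi)stable if and only if $L^{-1}$ is. This recovers the duality of [AM, §6].

**Sharpness in Theorem D.** Let $h\subset\mathbb P^2$ be a line and put $H=h/2$, so that $4H^2=1$. There are no totally negative divisors, so all line bundles and their shifts are stable by the Corollary. For a point $x$, the sequences
$$0\to\mathcal O(-1)^{\oplus2}\to I_x\to\mathcal O(-2)[1]\to0\qquad(D=-3h/2),$$
$$0\to\mathcal O\to\mathcal O_h\to\mathcal O(-1)[1]\to0\qquad(D=-h/2)$$
are exact in $\mathcal A$, and their outer terms are semistable of slope $0$. So in each case the left term is a $0$-optimal subobject that is not a subsheaf. Here $\ell=h^2=4H^2$. This completes the proof of Theorem D.

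## 4. When integral curves suffice

Assume $\alpha\cdot H>0$, and put $M=M_{\beta(L)}$. By (3.2) and Lemma 3.2, $M^2=\kappa_{\beta(L)}$ and $M\in\mathcal C$. Define
$$f(C)=\theta_{\beta(L)}(L(-C))=C^2-2M\cdot C.$$
The following criterion appears in [MY, §2.1]. We include a proof.

**Lemma 4.1.** Let $C>0$. Then $L(-C)$ is a weakly (resp. strictly) destabilizing subobject of $L$ if and only if $C^2<0$ and $f(C)\ge0$ (resp. $>0$).

*Proof.* Either condition implies $f(C)\ge0$, so assume this. Then $z=M-C$ satisfies $z^2\ge M^2$. By Lemma 3.2, it suffices to show that $z\in\mathcal C$ if and only if $C^2<0$.

If $z\in\mathcal C$ and $C^2\ge0$, then $M^2=(z+C)^2>z^2$ by (H2), which is false. Conversely, if $C^2<0$, then $M\cdot C<0$, so $z\cdot M>0$. Since $z^2>0$, (H2) gives $z\in\mathcal C$. ∎

**Proof of Theorem B.**

(1) Necessity follows from Lemma 4.1. Conversely, suppose $L$ is not stable (resp. not semistable). Then it has a nonzero proper $\beta(L)$-optimal subobject. By Theorem A this is $L(-C)$, with $C$ totally negative and $f(C)\ge0$ (resp. $>0$).

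Choose a minimal divisor $0<A\le C$ with $f(A)\ge0$ (resp. $>0$). It is totally negative. If $A=A_1+A_2$ with $A_1,A_2>0$, then minimality gives
$$2A_1\cdot A_2=f(A)-f(A_1)-f(A_2)>0.$$
So $A$ is 1-connected, and it violates the inequality in (1).

(2) Under $(\ast)$, the components of a totally negative divisor are pairwise disjoint negative curves. If the divisor is also 1-connected, it is a multiple $m\Gamma$ of one curve. Since $\Gamma^2<0$, 1-connectedness forces $m=1$. Now apply (1) and Lemma 4.1.

(3) Let $\Gamma_1,\Gamma_2$ violate $(\ast)$. Put
$$a_i=-\Gamma_i^2>0,\qquad m=\Gamma_1\cdot\Gamma_2>0,\qquad C=\Gamma_1+\Gamma_2.$$
Since $C^2<0$, the number $t_0=2m/(a_1+a_2)$ lies in $(0,1)$.

We first construct an ample class $A$ with $A\cdot\Gamma_i=a_i/2$ for $i=1,2$. Fix an ample class $H_0$. The class
$$Q_i=H_0+\frac{H_0\cdot\Gamma_i}{a_i}\Gamma_i$$
is nef. It has degree zero on $\Gamma_i$ and positive degree on the other curve. So for small $\eta>0$ we can choose $b_1,b_2>0$ such that $A=\eta H_0+b_1Q_1+b_2Q_2$ has the required degrees.

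For $t<1$ put $M=(1-t)A+C$. Then $M\cdot H_0>0$, and direct calculation gives
$$C^2-2M\cdot C=t(a_1+a_2)-2m,\qquad \Gamma_i^2-2M\cdot\Gamma_i=ta_i-2m,$$
$$M^2=(1-t)^2A^2-\big(t(a_1+a_2)-2m\big).$$
Choose $t$ slightly larger than $t_0$. Then the first quantity is positive, the second is negative for $i=1,2$, and $M\in\mathcal C$.

Set $D=c_1(L)-M$, and let $H$ be any ample class with $H^2=M^2$. Then $\alpha=M$, $L\in\mathcal A$ and $\beta(L)=0$. So $M$ is the class used to define $f$, and
$$f(C)>0,\qquad f(\Gamma_1)<0,\qquad f(\Gamma_2)<0.$$
Every other negative curve $\Gamma$ has $M\cdot\Gamma>0$, and hence $f(\Gamma)<0$. Lemma 4.1 proves (3). The versions of (2) and (3) for $L[1]$ follow from Remark 3.3.

(4) Let $L(-C)$ be $\lambda$-optimal. Such a subobject exists by Theorem A. Since $M_\lambda-C\in\mathcal C$, the class $M_\lambda$ is big. Let $M_\lambda=P+N$ be its Zariski decomposition (recalled in §5).

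The support of $N$ is negative definite, so by $(\ast)$ its components are pairwise disjoint. The coefficient in $N$ of a component $\Gamma$ is therefore $M_\lambda\cdot\Gamma/\Gamma^2$. Every other curve has $M_\lambda\cdot\Gamma\ge0$. Thus $N=\sum n_\Gamma(\lambda)\Gamma$, and this sum is finite.

For any effective divisor $\sum c_\Gamma\Gamma$ supported on pairwise disjoint negative curves,
$$\Big(M_\lambda-\sum c_\Gamma\Gamma\Big)^2=M_\lambda^2+\sum_\Gamma\big(c_\Gamma^2\Gamma^2-2c_\Gamma M_\lambda\cdot\Gamma\big).$$
Over $c_\Gamma\in\mathbb Z_{\ge0}$, each summand is maximal exactly when $c_\Gamma$ is an integer nearest to $n_\Gamma(\lambda)$.

This formula applies to $C$, by Theorem A and $(\ast)$. It also applies to any nearest-integer rounding $C'$ of $N$. Hence
$$(M_\lambda-C')^2\ge(M_\lambda-C)^2\ge\kappa_\lambda,$$
and the first inequality is strict unless $C$ is also such a rounding.

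Finally $(M_\lambda-C')\cdot P=P^2>0$, so $M_\lambda-C'\in\mathcal C$. By Lemma 3.2, $C'$ is admissible. Optimality of $L(-C)$ therefore forces equality in the first inequality. So $C$ is a rounding of $N$, and every rounding is optimal. ∎

**Examples.**

* On a del Pezzo surface all negative curves are $(-1)$-curves, so $(\ast)$ holds. Thus $L$ is stable if and only if $M\cdot E>-1/2$ for every $(-1)$-curve $E$. This particular criterion can also be deduced by combining [Mä] with the comparison argument in [MY, §2.1].
* A K3 surface satisfies $(\ast)$ if and only if no two $(-2)$-curves have intersection number $1$.
* The blow-up of $\mathbb P^2$ at two infinitely near points contains a $(-1)$-curve and a $(-2)$-curve meeting once. So integral curves already fail to suffice on this degeneration of the surface of [MY].
* In the example of [MY] showing that no $(-1)$-curve gives the largest slope, $L=\mathcal O$, $H\cdot E_i=1/\sqrt7$ and $\beta(\mathcal O(-2E_1))=0$. The degrees $\alpha\cdot E_i$ are $-2,0,3$. For $\lambda\le0$, only $n_{E_1}(\lambda)=\max\{0,2+\lambda/\sqrt7\}$ can be nonzero. By Theorem B(4), the HN filtration is
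$$0\subset\mathcal O(-2E_1)\subset\mathcal O(-E_1)\subset\mathcal O,$$
with slopes $0,\ -\sqrt7/2,\ -3\sqrt7/2$.

## 5. The large scaling limit

We use the following standard facts [BKS; Na, Chapter III]. A pseudoeffective real class $M$ has a unique Zariski decomposition $M=P+N$. Here $P$ is nef, and $N$ is an effective $\mathbb R$-divisor whose components are orthogonal to $P$ and have negative definite intersection matrix. Adding a nef class to $M$ does not increase $N$. The volume is $\operatorname{vol}(M)=P^2$, and it is $0$ outside the pseudoeffective cone. It is continuous, and it is positive exactly on big classes.

Suppose $R$ is an effective $\mathbb R$-divisor and $z=M-R\in\mathcal C$. Then $M$ is big, and (H2) gives $\sqrt{z^2P^2}\le z\cdot P\le P^2$. Therefore
$$(M-R)^2\le\operatorname{vol}(M).\tag{5.1}$$

Put $g(\lambda)=\operatorname{vol}(M_\lambda)-\kappa_\lambda$. The description of $\xi$ by a volume equation is due to [DMS]. We prove the quantitative form that we need.

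**Lemma 5.1.** The number $\xi$ is the unique zero of $g$. There is $\delta>0$ such that $g(\lambda)\ge2\delta(\xi-\lambda)$ for all $\lambda\le\xi$.

*Proof.* For $\lambda\ll0$ the class $M_\lambda$ is ample, and $g(\lambda)=\alpha^2-H^2-2\lambda\,\alpha\cdot H>0$. For $\lambda\gg0$ we have $g(\lambda)<0$. Let $\zeta$ be the largest zero of $g$.

Then $P_\zeta^2=\kappa_\zeta$. By Lemma 3.2,
$$\delta:=(\alpha-N_\zeta)\cdot H=(P_\zeta+\zeta H)\cdot H>0.$$
For $\lambda\le\zeta$, (5.1) with $R=N_\zeta$ gives
$$g(\lambda)\ge\big(P_\zeta+(\zeta-\lambda)H\big)^2-\kappa_\lambda=2\delta(\zeta-\lambda).$$
So $\zeta$ is the only zero.

The fraction defining $\xi$ takes the value $\lambda$ at $R$ exactly when $(M_\lambda-R)^2=\kappa_\lambda$. Thus $R=N_\zeta$ gives the value $\zeta$. For any $R$ giving a value $\lambda$, Lemma 3.2 and (5.1) show that $g(\lambda)\ge0$, so $\lambda\le\zeta$. Hence $\xi=\zeta$. ∎

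**Lemma 5.2.** Let $M=P+N$ be big and let $c\ge0$. Suppose that for all large $k$ we have effective divisors $A_k$ such that
$$z_k:=kM-A_k\in\mathcal C,\qquad z_k^2\ge k^2P^2-c.$$
Then $A_k=kN+O(1)$.

*Proof.* Write $z_k=a_kP+w_k$ with $w_k\cdot P=0$. Then $w_k^2\le0$ by the Hodge index theorem, and $a_k>0$ by (H2). Also $(k-a_k)P^2=A_k\cdot P\ge0$. The hypothesis reads
$$(k+a_k)(A_k\cdot P)-w_k^2\le c.$$
So $A_k\cdot P\le c/k$ and $-w_k^2\le c$.

Since $P$ is big, it is the sum of an ample class and an effective $\mathbb R$-divisor. An ample real class has degree bounded below by a positive constant on all curves. It follows that the set $\Sigma$ of curves orthogonal to $P$ is finite, and that $P\cdot\Gamma$ is bounded below by a positive constant for $\Gamma\notin\Sigma$. The intersection matrix of $\Sigma$ is negative definite, by the Hodge index theorem.

For large $k$ the divisor $A_k$ is therefore supported on $\Sigma$, as is $N$. Then $a_k=k$, and $w_k$ is the class of $kN-A_k$. The inequality $-(kN-A_k)^2\le c$ bounds the coefficients of this divisor. ∎

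**Proof of Theorem C.** Passing to $L^k$ and $\sigma_{kD,kH}$ replaces $M_\lambda$ by $kM_\lambda$ and $\kappa_\lambda$ by $k^2\kappa_\lambda$. By Theorem A and Lemma 3.2,
$$\Theta_k(\lambda)=\max\Big(\{0\}\cup\big\{(kM_\lambda-C)^2-k^2\kappa_\lambda\ :\ C\ge0,\ kM_\lambda-C\in\mathcal C\big\}\Big).\tag{5.2}$$

(1) By (5.1), $\Theta_k(\lambda)\le k^2\max\{0,g(\lambda)\}$.

Let $\tau$ be the largest number for which $M_\tau$ is pseudoeffective. Let $c_0$ be the sum of $|\Gamma^2|$ over the components $\Gamma$ of $N_\tau$. We claim that
$$\Theta_k(\lambda)\ge k^2g(\lambda)-c_0.\tag{5.3}$$
We may assume that the right side is positive. Then $M_\lambda$ is big, so $\lambda\le\tau$ and $N_\lambda\le N_\tau$.

Take $C=\lfloor kN_\lambda\rfloor$. The class $z=kM_\lambda-C=kP_\lambda+\{kN_\lambda\}$ has $z\cdot H>0$. The fractional part $\{kN_\lambda\}$ has coefficients in $[0,1)$, and distinct curves meet nonnegatively. Hence
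$$z^2=k^2P_\lambda^2+\{kN_\lambda\}^2\ge k^2P_\lambda^2-c_0>k^2\kappa_\lambda.$$
So $z\in\mathcal C$, and (5.2) gives (5.3). This proves (1).

(2) We have $\Theta_k(\lambda)>0$ exactly when $\lambda<\beta_k^+$. By (1), $\Theta_k(\xi)=0$, so $\beta_k^+\le\xi$. By (5.3) and Lemma 5.1,
$$0=\Theta_k(\beta_k^+)\ge2\delta k^2(\xi-\beta_k^+)-c_0.$$
Thus $\xi-\beta_k^+\le c_0/(2\delta k^2)$.

(3) First fix $\lambda<\xi$. For large $k$ we have $\Theta_k(\lambda)>0$, so any $\lambda$-optimal subobject is some $L^k(-C)$ with $kM_\lambda-C\in\mathcal C$. By (5.3), $(kM_\lambda-C)^2\ge k^2P_\lambda^2-c_0$. Lemma 5.2 gives $C=kN_\lambda+O(1)$.

Now let $F_k=L^k(-C_k)$ be the first HN term. We have $0<\Im Z(F_k)\le k^2\alpha\cdot H$. By (2),
$$\theta_\xi(F_k)=-2(\xi-\beta_k^+)\,\Im Z(F_k)\ge-c_1,\qquad c_1:=c_0\,\alpha\cdot H/\delta.$$
So $z_k=kM_\xi-C_k$ satisfies
$$z_k^2\ge k^2\kappa_\xi-c_1=k^2P_\xi^2-c_1.$$
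For large $k$ this exceeds $k^2\xi^2H^2$, and (H1) gives $|z_k\cdot H|>k|\xi|H^2$. Admissibility of $C_k$ gives $z_k\cdot H>-k\xi H^2$. Hence $z_k\in\mathcal C$, and Lemma 5.2 gives $C_k=kN_\xi+O(1)$. ∎
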